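\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\SC}{sc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\begin{center}
{\Large\bf On self-conjugate core partitions\\[3pt] beyond arithmetic progressions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Yan, Yu and Zhou showed that there are as many self-conjugate $(s,s+1,\ldots,s+k)$-cores as symmetric $(s,k)$-Dyck paths. We count the self-conjugate $(t_0,\ldots,t_k)$-cores whenever $\gcd(t_0,t_1)=1$ and each $t_i$ with $0<i<k$ divides $t_{i-1}+t_{i+1}$. This gives an explicit formula for every arithmetic progression, and extends the Dyck path theorem to every odd common difference. For three arbitrary moduli with no common factor, we show that the self-conjugate cores are counted by a coefficient of a Pfaffian, and all cores by a coefficient of a circulant determinant. For unrestricted lists of moduli, we prove that counting self-conjugate cores is \#P-complete.

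\section{Introduction}

Let $\lambda=(\lambda_1,\lambda_2,\ldots)$ be a partition and $\lambda'$ its conjugate. If $\lambda=\lambda'$, then $\lambda$ is {\em self-conjugate}. Given a finite set $S$ of positive integers, called the {\em moduli}, we call $\lambda$ an {\em $S$-core} if no element of $S$ divides a hook length of $\lambda$. We always assume $\gcd(S)=1$, so that there are finitely many $S$-cores, and we write $\SC(S)$ for the number of self-conjugate ones.

Anderson \cite{And} counted the $(s,t)$-cores, and Ford, Mai and Sze \cite{FMS} proved that $\SC(s,t)=\binom{\lfloor s/2\rfloor+\lfloor t/2\rfloor}{\lfloor s/2\rfloor}$. With more than two moduli, exact results have centred on arithmetic progressions \cite{AL,BNY,CHS2,Wang}. Baek, Nam and Yu \cite{BNY} also expressed the number of $S$-cores as a lattice point count when $S$ contains a coprime pair.

Fix $k\geq1$. A {\em free path} starts at the origin and uses the steps $(k/2,1)$, $(k/2,-1)$ and $H_\ell=(\ell,0)$ with $1\le\ell<k$. Its {\em length} and {\em height} are the coordinates of its endpoint. It is a {\em ballot path} if it stays weakly above the $x$-axis. An {\em $(s,k)$-Dyck path} is a ballot path of length $s$ and height $0$, and it is {\em symmetric} if it is its own mirror image in the line $x=s/2$.

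Settling a conjecture of Cho, Huh and Sohn \cite{CHS1}, Yan, Yu and Zhou \cite{YYZ} proved that $\SC(s,s+1,\ldots,s+k)$ is the number of symmetric $(s,k)$-Dyck paths. A formula for this number was then found in \cite{CHS2}. The most general result that we know is due to Cho and Huh \cite{CH}. They put the self-conjugate $(s,s+d,\ldots,s+kd)$-cores in bijection with certain pattern-avoiding free Motzkin paths, and deduced formulas for $k=2,3$.

Our first theorem covers a larger family. Call a sequence $t_0,\ldots,t_k$ of positive integers {\em admissible} if $\gcd(t_0,t_1)=1$ and $p_i=(t_{i-1}+t_{i+1})/t_i$ is an integer for $0<i<k$. Arithmetic progressions are the case $p_1=\cdots=p_{k-1}=2$, and $(7,9,11,24)$ is another example. Every proportionally modular numerical semigroup is generated by such a sequence \cite{RGU}. Put $q_0=0$, $q_1=1$, $q_{i+1}=p_iq_i-q_{i-1}$ and $m=q_k$, and define
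\[
\Lambda=\{(x,y)\in\Z^2\mid x+q_{k-1}y\equiv0\ (\mathrm{mod}\ m)\},\qquad \varphi(x,y)=\frac{t_kx-t_0y}{m}.
\]
We shall see that $m>0$ and that $\varphi$ is integral on $\Lambda$. Let
\begin{equation}\label{eqG}
G=\frac{1-K}{(1-X^m)(1-Y^m)},\qquad K=X^m+Y^m+\sum_{\substack{(x,y)\in\Lambda\\ 0<x,y<m}}X^xY^y .
\end{equation}
Let $\overline G$ arise from the power series $G$ by multiplying each term $X^xY^y$ by $(-1)^{\varphi(x,y)}$.

\begin{thm}\label{main1}
For every admissible sequence,
\[
\SC(t_0,\ldots,t_k)=-\frac12\,[X^{t_0}Y^{t_k}]\ \frac{G(X,Y)\,\overline G(X,Y)}{G(X^2,Y^2)}.
\]
\end{thm}

For progressions this can be made explicit. For an integer $e\ge0$ let
\[
P(j,e)=\sum\frac{(2u+e+h_1+\cdots+h_{k-1})!}{u!\,(u+e)!\,h_1!\cdots h_{k-1}!},
\]
summed over all nonnegative integers $u,h_1,\ldots,h_{k-1}$ with $ku+\sum_\ell\ell h_\ell=j$. In particular, $P(j,e)=0$ unless $j$ is a nonnegative integer.

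\begin{thm}\label{main2}
Let $s,d,k$ be positive integers with $\gcd(s,d)=1$, and let $e=\lfloor d/2\rfloor$.
\begin{itemize}
\item[{\upshape(i)}] If $d$ is odd, then $\SC(s,s+d,\ldots,s+kd)$ is the number of symmetric $(s+ke,k)$-Dyck paths whose midpoint has height at least $e$. This number is
\[
\sum_{\ell=0}^{k-1}\left(P\Big(\frac{s-\ell}2,e\Big)+P\Big(\frac{s-k-\ell}2,e+1\Big)\right).
\]
\item[{\upshape(ii)}] If $d$ is even, then
\[
\SC(s,s+d,\ldots,s+kd)=\sum_{\ell=1}^{k}P\Big(\frac{s-\ell}2,e\Big)-\frac12\sum_{\ell,\ell'=1}^{k-1}P\Big(\frac{s-\ell-\ell'}2,e\Big).
\]
\end{itemize}
\end{thm}

The case $d=1$ of (i) is the theorem of Yan, Yu and Zhou, which our proof does not use.

For three moduli no arithmetic hypothesis is needed. Let $a,b,c$ be distinct positive integers with $\gcd(a,b,c)=1$, not necessarily pairwise coprime. Put
\[
n=a+b+c,\qquad \delta_a=a,\qquad \delta_b=2a+b,\qquad \delta_c=2a+2b+c.
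\]
For $t\in\{a,b,c\}$ let $g_t=\gcd(t,n)$, choose an integer $\hat t$ with $t\hat t\equiv g_t\pmod n$, and define, for $\mu\in\Z$,
\[
\theta_t(\mu)=\begin{cases}\sgn\sin(\pi\mu/g_t)&\text{if }g_t\nmid\mu,\\ \sgn\sin(\pi\hat t\mu/n)&\text{if }g_t\mid\mu.\end{cases}
\]
Let $R$ be the set of odd residues modulo $2n$, and let $R^\circ=R\setminus\{-\delta_t\mid t\text{ odd}\}$. Since $\theta_t$ is an odd function of period $2n$, the matrix $\mathbf A$ with entries
\[
\mathbf A(h,h')=\sum_{t\in\{a,b,c\}}x_t\,\theta_t(h+\delta_t)\,\one\big[h+h'+2\delta_t\equiv0\ (\mathrm{mod}\ 2n)\big]\qquad(h,h'\in R^\circ)
\]
is skew-symmetric.

\begin{thm}\label{main3}
The number of self-conjugate $(a,b,c)$-cores is
\[
\Big|\,[x_a^{\lfloor a/2\rfloor}x_b^{\lfloor b/2\rfloor}x_c^{\lfloor c/2\rfloor}]\ \Pf\mathbf A\,\Big|,
\]
and the number of all $(a,b,c)$-cores is
\[
\frac1n\,\Big|\,[x_a^ax_b^bx_c^c]\prod_{\zeta^n=1}\big(x_a+x_b\zeta^{-c}+x_c\zeta^{b}\big)\Big|.
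\]
\end{thm}

These formulas can all be evaluated in polynomial time when the moduli are written in unary. One would like such a formula for every list of moduli. Our last theorem shows that none exists unless $\mathrm{FP}=\#\mathrm P$.

\begin{thm}\label{main4}
Computing $\SC(S)$ from the elements of $S$, written in unary, is {\upshape\#P}-complete under polynomial-time Turing reductions.
\end{thm}

The number of moduli in Theorem \ref{main4} is unbounded. We do not settle the case of a fixed number, four or more, of arbitrary moduli.

Several of our tools are borrowed. The rectangle in Section \ref{secadm} generalizes the one in \cite{FMS}; see \cite{MU} for the two-modulus case in the language of semigroups. Section \ref{sectri} uses height functions of lozenge tilings \cite{Thu} and Kasteleyn's Pfaffian method \cite{Kas}. The graph underlying $\mathbf A$ comes from a cubic Cayley sum graph, as studied in \cite{DGMS}. Loehr, Warrington and Wilf \cite{LWW} interpreted the coefficients of three-line circulant determinants and showed that no cancellation occurs in them. We have not found their connection with cores in the literature.

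\section{Proofs of Theorems \ref{main1}--\ref{main4}}

For a partition $\lambda$, padded with zeros, let $M(\lambda)=\{2(\lambda_i-i)+1\mid i\ge1\}$. For a set $M$ of odd integers, let $M^*=\{h\text{ odd}\mid -h\notin M\}$. We need three standard facts about beta-sets (see \cite[Section 2.7]{JK} and \cite[Section I.1]{Mac}).
\begin{itemize}
\item A set of odd integers that is bounded above and contains all sufficiently negative odd integers equals $M(\lambda)+2j$ for a unique partition $\lambda$ and a unique $j\in\Z$.
\item $\lambda$ is a $t$-core if and only if $M(\lambda)-2t\subseteq M(\lambda)$.
\item $M(\lambda')=M(\lambda)^*$.
\end{itemize}

\begin{definition}
An {\em $S$-ideal} is a nonempty proper subset $M$ of the odd integers such that $M-2t\subseteq M$ for all $t\in S$. It is {\em self-dual} if $M=M^*$, that is, if it contains exactly one of $h$ and $-h$ for each odd $h$.
\end{definition}

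\begin{lem}\label{lemideal}
Every $S$-ideal is $M(\lambda)+2j$ for a unique $S$-core $\lambda$ and a unique $j\in\Z$. It is self-dual if and only if $\lambda=\lambda'$ and $j=0$. No positive element of a self-dual $S$-ideal is a sum of moduli.
\end{lem}

\begin{proof}
Every large integer is a sum of moduli, repetitions being allowed. So an $S$-ideal is bounded above and contains all sufficiently negative odd integers. The first two claims now follow from the facts above, since $(M(\lambda)+2j)^*=M(\lambda')-2j$. If $h\in M$ is a sum of moduli, then $-h=h-2h\in M$, so $M$ is not self-dual.
\end{proof}

\subsection{On self-conjugate $(t_0,\ldots,t_k)$-core partitions}\label{secadm}

Let $t_0,\ldots,t_k$ be admissible. Put $w=(t_0,t_k)$ and $C=\{(x,y)\mid x\ge0\ge y\}$. The next lemma is the usual Hirzebruch--Jung description of a plane cone.

\begin{lem}\label{lemcone}
We have $m>0$, and $\varphi$ maps $\Lambda$ onto $\Z$ with kernel $\Z w$. The monoid $\Lambda\cap C$ is generated by vectors $u_0,\ldots,u_k$ with $\varphi(u_i)=t_i$.
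\end{lem}

\begin{proof}
Define $r_k=0$, $r_{k-1}=1$ and $r_{i-1}=p_ir_i-r_{i+1}$. The sequences $t,q,r$ satisfy the same recurrence, so the following expressions do not depend on $i$:
\begin{equation}\label{eqW}
t_iq_{i+1}-t_{i+1}q_i=t_0,\qquad r_it_{i+1}-r_{i+1}t_i=t_k,\qquad r_iq_{i+1}-r_{i+1}q_i=m.
\end{equation}
Thus $q_i/t_i$ strictly increases and $r_i/t_i$ strictly decreases. It follows that $q_i,r_i\geq0$ and $m>0$. The third identity at $i=0$ gives $r_0=m$.

Let $u_i=(q_i,-r_i)\in C$. The vectors $u_{k-1}=(q_{k-1},-1)$ and $u_k=(m,0)$ form a basis of $\Lambda$, and by the recurrence so does each pair $u_i,u_{i+1}$. As $\det(u_i,u_{i+1})=m>0$, the $u_i$ turn counterclockwise from $u_0=(0,-m)$ to $u_k$. Hence the cones spanned by consecutive pairs cover $C$, and the $u_i$ generate $\Lambda\cap C$.

Clearly $\varphi(u_k)=t_k$, and the first identity in \eqref{eqW} gives $\varphi(u_{k-1})=t_{k-1}$. So $\varphi(u_i)=t_i$ for all $i$. Since $\gcd(t_0,t_1)=1$, the image of $\Lambda$ is $\Z$, and the kernel is generated by $t_0u_1-t_1u_0$. This vector is $w$, by the second identity at $i=0$.
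\end{proof}

Fix $\varepsilon\in\Lambda$ with $\varphi(\varepsilon)$ odd, and let $\Omega=\varepsilon+2\Lambda$. Order $\Omega$ by setting $v\preceq v'$ when $v'-v\in C$. For $j\in\Z$ let
\[
\Omega_j=\{(x,y)\in\Omega\mid j<x/t_0<j+1,\ \ j<y/t_k<j+1\}.
\]

\begin{thm}\label{threct}
The self-conjugate $(t_0,\ldots,t_k)$-cores are in bijection with the order ideals of $\Omega_0$.
\end{thm}

\begin{proof}
By Lemma \ref{lemcone}, $\varphi$ maps $\Omega$ onto the odd integers, with fibres $v+2\Z w$. Moreover, $v\preceq v'$ if and only if $v'-v$ is a sum of vectors $2u_i$. The maps $\sigma_j(v)=2jw-v$, for $j\in\Z$, reverse the order on $\Omega$ and negate $\varphi$, and $\sigma_1\sigma_0$ is the translation by $2w$. Hence $M\mapsto\Omega\cap\varphi^{-1}(M)$ is a bijection from the self-dual ideals onto the order ideals $I$ of $\Omega$ such that
\begin{equation}\label{eqsd}
\text{exactly one of $v$ and $\sigma_j(v)$ lies in $I$, for all $v\in\Omega$ and $j\in\Z$.}
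\end{equation}

Call $v=(x,y)\in\Omega$ {\em high} if $y/t_k\le j\le x/t_0$ for some integer $j$, and {\em low} if $x/t_0\le j\le y/t_k$ for some integer $j$. No point is both, since $\varphi(v)\neq0$. Each remaining point lies in exactly one $\Omega_j$. A point above a high point is high, a point below a low point is low, and each $\sigma_j$ exchanges the two kinds. Points of different sets $\Omega_j$ are incomparable.

If $v$ is high, then $\sigma_j(v)\preceq v$ for some $j$, so \eqref{eqsd} forces $v\notin I$. Consequently every low point lies in $I$. We also have $\Omega_{2j}=\Omega_0+2jw$ and $\Omega_{2j-1}=\sigma_j(\Omega_0)$. So, with $J=I\cap\Omega_0$,
\[
I=\{\text{low points}\}\ \cup\ \bigcup_j(J+2jw)\ \cup\ \bigcup_j\sigma_j(\Omega_0\setminus J).
\]
Conversely, by the previous paragraph, this formula turns any order ideal $J$ of $\Omega_0$ into an order ideal of $\Omega$ satisfying \eqref{eqsd}. Lemma \ref{lemideal} finishes the proof.
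\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $F=\sum X^xY^y$, summed over all $(x,y)\in\Lambda$ with $x,y>0$. Each such point is uniquely a point of $\Lambda\cap(0,m]^2$ plus a nonnegative integer combination of $(m,0)$ and $(0,m)$. Since $\gcd(q_{k-1},m)=1$, the only point of $\Lambda\cap(0,m]^2$ with a coordinate equal to $m$ is $(m,m)$. Comparing with \eqref{eqG} gives $G=1-F$.

The four classes of $\Lambda/2\Lambda$ are represented by $0$, $w$, $\varepsilon$ and $\varepsilon'=w-\varepsilon$. Split $F=F_0+F_w+F_\varepsilon+F_{\varepsilon'}$ accordingly. Then $1-F_0=G(X^2,Y^2)$.

Order ideals of $\Omega_0$ correspond to antichains. An antichain is a sequence $v_1,\ldots,v_r$ in $\Omega$ such that both coordinates strictly increase along $0,v_1,\ldots,v_r,w$. If $r\ge1$, the successive differences lie in the classes $\varepsilon,0,\ldots,0,\varepsilon'$. If $r=0$, the only difference is $w$. Theorem \ref{threct} therefore gives
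\[
\SC(t_0,\ldots,t_k)=[X^{t_0}Y^{t_k}]\left(F_w+\frac{F_\varepsilon F_{\varepsilon'}}{1-F_0}\right).
\]
On the other hand, $G\overline G=(1-F_0-F_w)^2-(F_\varepsilon+F_{\varepsilon'})^2$. The part of this series in the class of $w$ is $-2\big((1-F_0)F_w+F_\varepsilon F_{\varepsilon'}\big)$. Dividing by $1-F_0$ preserves classes, and the theorem follows.
\end{proof}

\begin{example}
For $(5,7,16)$ we have $m=3$ and $q_1=1$. Taking $\varepsilon=(1,5)$ gives
\[
\Omega_0=\{(1,5),(1,11),(3,3),(3,9),(3,15)\}.
\]
There are $1$, $5$ and $3$ antichains of sizes $0$, $1$ and $2$, so $\SC(5,7,16)=9$.
\end{example}

\subsection{On self-conjugate $(s,s+d,\ldots,s+kd)$-core partitions}

For $t_i=s+id$ we have $q_i=i$, $m=k$ and $\Lambda=\{(x,y)\mid x\equiv y\ (\mathrm{mod}\ k)\}$. Put
\[
Z=XY,\qquad U=X^k,\qquad V=Y^k,\qquad H=Z+Z^2+\cdots+Z^{k-1}.
\]
Then $UV=Z^k$ and $K=U+V+H$. Every monomial with exponent in $\Lambda$ is uniquely $Z^iV^j$ with $i,j\in\Z$. When we speak of exponents of $Z$ and $V$, we mean this form. We have $X^{t_0}Y^{t_k}=Z^sV^d$, and the multinomial theorem gives $P(j,e)=[Z^jV^e](1-K)^{-1}$.

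The bar operation is the ring automorphism with $\overline Z=(-1)^dZ$, $\overline V=(-1)^sV$ and $\overline U=(-1)^{s+kd}U$. Write $f_2=f(X^2,Y^2)$ and $\Phi(f)=f\overline f/f_2$. The map $\Phi$ is multiplicative, and $\Phi(1-f)=1$ if $f$ is a monomial with $\overline f=-f$. By Theorem \ref{main1}, the number we seek is $N=-\frac12[Z^sV^d]\Phi(G)$.

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose first that $d$ is even. Then $s$ and $s+kd$ are odd, so
\[
\Phi(G)=\Phi(1-K)=\frac{(1-H)^2-(U+V)^2}{1-K_2}.
\]
The terms $1$, $U^2$ and $V^2$ of the numerator have even $Z$-exponent, so they do not contribute. Hence
\[
N=[Z^sV^d]\,\frac{H+Z^k-H^2/2}{1-K_2},
\]
which is (ii).

Now let $d$ be odd. Put $Q=(1-U)(1-V)$ and $T=\frac1{1-U}+\frac1{1-V}$. From $1-K=Q-H-Z^k$ and $QT=Q+1-Z^k$ we get
\begin{equation}\label{eqT}
(1-Z)G=1-ZT.
\end{equation}
As $\overline Z=-Z$, it follows that
\[
\Phi(G)=\frac{(1-ZT)(1+Z\overline T)}{1-Z^2T_2}.
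\]
Let $A=U/(1-U^2)$ and $B=V/(1-V^2)$. Then $T=T_2+A+B$ and $\overline T=T_2+\alpha A+\beta B$, where $\alpha=(-1)^{s+k}$ and $\beta=(-1)^s$. The $V$-exponents are even in $T_2$ and odd in $A$ and $B$. So the part of the numerator with odd $V$-exponent is
\[
Z(1-ZT_2)(\alpha A+\beta B)-Z(1+ZT_2)(A+B)=-2(\gamma_\alpha A+\gamma_\beta B),
\]
where $\gamma_{-1}=Z$ and $\gamma_{1}=Z^2T_2$. Thus $N=[Z^sV^d](\gamma_\alpha A+\gamma_\beta B)/(1-Z^2T_2)$.

Neither $A$ nor $B$ contains the monomial $Z^sV^d$, so we may replace $\gamma_1$ by $1$. The $Z$-exponents are congruent to $k$ modulo $2$ in $A$, and are even in $B$ and in $1-Z^2T_2$. Hence, of the two multipliers $1$ and $Z$, only $\gamma_\alpha$ can contribute with $A$, and only $\gamma_\beta$ can contribute with $B$. We may therefore replace both by $1+Z$. Now $A+B=(U+V)(1-Z^k)/Q_2$, and \eqref{eqT} gives $1-Z^2T_2=(1-Z^2)(1-K_2)/Q_2$. So
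\[
N=[Z^sV^d]\,\frac{(1+Z)(A+B)}{1-Z^2T_2}=[Z^sV^d]\,\frac{(1+H)(U+V)}{1-K_2},
\]
which is the sum in (i).

It remains to count the paths. A symmetric $(s+ke,k)$-Dyck path consists of a ballot path of length $L=(s+ke-\ell)/2$, a step $H_\ell$ with $0\le\ell<k$, and the mirror image of the ballot path. Here $H_0$ means no step. For $j\ge0$, the number of free paths of length $L$ and height $j$ is $f_j=P(L-kj/2,j)$. By the reflection principle, $f_j-f_{j+2}$ of them are ballot paths. Summing over $j\ge e$ leaves
\[
f_e+f_{e+1}=P\Big(\frac{s-\ell}2,e\Big)+P\Big(\frac{s-k-\ell}2,e+1\Big).
\]
Summing over $\ell$ completes the proof.
\end{proof}

\begin{example}
We have $\SC(5,8,11,14)=P(2,1)+P(1,2)+P(0,2)=5+3+1=9$, where $k=3$. Likewise $\SC(5,7,9,11,13)=P(2,1)-P(0,1)=5-1=4$, where $k=4$.
\end{example}

\subsection{On self-conjugate $(a,b,c)$-core partitions}\label{sectri}

In this subsection, $t$ ranges over $\{a,b,c\}$ and ``ideal'' means $\{a,b,c\}$-ideal. An {\em edge of type $t$} is a pair $(t,\mu)$ with $\mu\in\Z/2n\Z$ and $\mu-t$ odd. It stands for the step from $\mu-t$ to $\mu+t$ in $R$. Set $-(t,\mu)=(t,-\mu)$, and for $h\in R$ define the {\em triangles}
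\[
\Delta_h=\{(a,h+\delta_a),(b,h+\delta_b),(c,h+\delta_c)\},\qquad \nabla_h=-\Delta_h.
\]
The $\Delta_h$ are the closed walks with steps $2a,2b,2c$ in this cyclic order, and the $\nabla_h$ are those with the opposite cyclic order. The edge $(t,\mu)$ lies in exactly two triangles, namely $\Delta_{\mu-\delta_t}$ and $\nabla_{-\mu-\delta_t}$.

\begin{definition}
A {\em covering} is a set of edges that contains exactly one edge of each triangle, and exactly $t$ edges of type $t$ for each $t$. Given an ideal $M$, an integer $\mu$ with $\mu-t\in M$ and $\mu+t\notin M$ is called a {\em lift} of the edge $(t,\mu)$. We write $E(M)$ for the set of edges that have a lift.
\end{definition}

Geometrically, a covering is a lozenge tiling of a torus. The lifts for $M^*$ are the negatives of those for $M$, so $E(M^*)=-E(M)$.

\begin{lem}\label{lemcover}
Each edge of $E(M)$ has exactly one lift. The map $M\mapsto E(M)$ induces a bijection from the ideals, taken up to translation by multiples of $2n$, onto the coverings.
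\end{lem}

\begin{proof}
Let $M$ be an ideal and $E=E(M)$. We have $M-2n\subseteq M$. For $h\in R$, let $W(h)$ be the largest element of $M$ in the class $h$. Both $t$ and $n-t$ are sums of moduli, so
\[
W(h)+2t-2n\le W(h+2t)\le W(h)+2t,
\]
and by congruence one of these is an equality. If it is the second, $(t,h+t)$ has no lift. If it is the first, the only lift is $W(h)+t$. Thus
\begin{equation}\label{eqheight}
W(h+2t)-W(h)=\omega_t(h),\qquad\text{where}\quad \omega_t(h)=2t-2n\,\one[(t,h+t)\in E].
\end{equation}
Summing \eqref{eqheight} over $h\in R$ shows that $E$ has $t$ edges of type $t$. Summing it around a triangle shows that $E$ contains one edge of that triangle. So $E$ is a covering. Since $\gcd(a,b,c)=1$, equation \eqref{eqheight} determines $W$ up to an additive constant, which must be a multiple of $2n$.

Conversely, let $E$ be a covering and define $\omega_t$ as in \eqref{eqheight}. Then each $\omega_t$ has mean zero on $R$, and the $\omega_t$ sum to zero around each triangle. For $t\neq t'$, the two walks from $h$ with steps $2t,2t'$ and $2t',2t$ are completed to triangles by the same edge. Therefore
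\[
\omega_t(h)+\omega_{t'}(h+2t)=\omega_{t'}(h)+\omega_t(h+2t').
\]
Define a surjection $\psi:\Z^3\to R$ by $\psi(z)=1+2(az_a+bz_b+cz_c)$, and let $e_a,e_b,e_c$ be the unit vectors. By the last identity there is a function $\widetilde W$ on $\Z^3$ with $\widetilde W(0)=1$ and $\widetilde W(z+e_t)-\widetilde W(z)=\omega_t(\psi(z))$. Note that $\widetilde W(z)\equiv\psi(z)\pmod{2n}$.

Fix $z'$ with $\psi(z')=\psi(0)$, and consider $\widetilde W(z+z')-\widetilde W(z)$. It is a signed sum of translates of the $\omega_t$, evaluated at $\psi(z)$, so it is a function of $\psi(z)$ with mean zero. It is also unchanged by $z\mapsto z+e_t$, so it is constant. Hence it vanishes, and $\widetilde W=W\circ\psi$ for a function $W$ on $R$ satisfying \eqref{eqheight}. The set $M=\{h\text{ odd}\mid h\le W(h)\}$ is an ideal because $\omega_t\le2t$, and $E(M)=E$.
\end{proof}

\begin{lem}\label{lemflip}
Suppose that $M$ and $M\cup\{h\}$ are ideals, with $h\notin M$. Then $E(M\cup\{h\})$ arises from $E(M)$ by replacing $(t,h-t)$ with $(t,h+t)$ for each $t$.
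\end{lem}

\begin{proof}
The value $W(h)$ increases by $2n$, and no other value of $W$ changes. Now apply \eqref{eqheight}.
\end{proof}

\begin{thm}\label{thdet}
The number of $(a,b,c)$-cores is given by the second formula of Theorem \ref{main3}.
\end{thm}

\begin{proof}
By Lemmas \ref{lemideal} and \ref{lemcover}, there are $n$ times as many coverings as cores. Let
\[
\mathbf B(h,h')=\sum_tx_t\,\one[h+h'+2\delta_t\equiv0\ (\mathrm{mod}\ 2n)]\qquad(h,h'\in R).
\]
The $\delta_t$ are distinct modulo $n$, so each entry has at most one term. A covering determines the permutation of $R$ that sends $h$ to $h'$ when $\Delta_h$ and $\nabla_{h'}$ share one of its edges. In this way the coverings correspond to the terms $\pm x_a^ax_b^bx_c^c$ in the expansion of $\det\mathbf B$.

The move in Lemma \ref{lemflip} changes the image of exactly three elements of $R$. It therefore multiplies the permutation by a $3$-cycle, and preserves its sign. Any two ideals $M,M'$ are connected by such moves and their inverses: starting from either one, adjoin the missing elements of $M\cup M'$ in increasing order. So all these terms have the same sign.

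Finally, $\mathbf B$ is circulant up to the order of its columns, whence
\[
\det\mathbf B=\pm\prod_{\zeta^n=1}\big(x_a\zeta^{\delta_a}+x_b\zeta^{\delta_b}+x_c\zeta^{\delta_c}\big).
\]
The formula follows from $\delta_b-\delta_a\equiv-c$ and $\delta_c-\delta_a\equiv b\pmod n$.
\end{proof}

We turn to self-conjugate cores. Call a covering $E$ {\em central} if $E=-E$ and its edges $(t,\mu)$ with $n\mid\mu$ are exactly the edges $(t,0)$ with $t$ odd.

\begin{lem}\label{lemcentral}
The map $M\mapsto E(M)$ is a bijection from the self-dual ideals onto the central coverings. For a self-dual ideal, the only lift that can be divisible by $n$ is $0$.
\end{lem}

\begin{proof}
Let $M=M^*$, so that $E(M)=-E(M)$. If $\mu$ is a lift and $n\mid\mu$, then $-\mu$ is a lift of the same edge. Hence $\mu=0$, and the type of the edge is odd. If $t$ is odd, then $t\notin M$ by Lemma \ref{lemideal}, so $-t\in M$ and $(t,0)\in E(M)$. Thus $E(M)$ is central. The map is injective because no other translate of $M$ is self-dual.

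Now let $E=E(M)$ be central. By Lemma \ref{lemcover}, $M^*=M+2nj$ for some $j\in\Z$. Choose an odd modulus $t$, and let $\mu\equiv0\pmod{2n}$ be the lift of $(t,0)$ for $M$. Both $-\mu$ and $\mu+2nj$ are lifts of $(t,0)$ for $M^*$. Hence $\mu=-nj$, and $j$ is even. So $M+nj$ is a self-dual ideal with covering $E$.
\end{proof}

\begin{lem}\label{lemsign}
We have $\theta_t(\mu)=0$ if and only if $n\mid\mu$. If $n$ divides none of $h-t$, $h$, $h+t$, then $\theta_t(h+t)=\theta_t(h-t)$.
\end{lem}

\begin{proof}
Write $g=g_t$, $n'=n/g$ and $\hat tt/g=1+jn'$. Then $\hat t$ is coprime to $n'$, which gives the first claim. If $g\nmid h$, the second claim holds because $2\pi t/g$ is a multiple of $2\pi$. If $g\mid h$, put $\kappa=\hat th/g$. Then
\[
\theta_t(h\pm t)=(-1)^j\sgn\sin\big(\pi(\kappa\pm1)/n'\big).
\]
By the first claim, $n'$ divides none of $\kappa-1$, $\kappa$, $\kappa+1$. So these integers lie strictly between the same two consecutive multiples of $n'$, and the two signs agree.
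\end{proof}

\begin{thm}\label{thpf}
The number $\SC(a,b,c)$ is given by the first formula of Theorem \ref{main3}.
\end{thm}

\begin{proof}
Two opposite edges $\pm(t,\mu)$ with $n\nmid\mu$ lie in $\Delta_h$ and $\Delta_{h'}$, where $h=\mu-\delta_t$ and $h'=-\mu-\delta_t$. Associate with them the pair $\{h,h'\}$, said to be of type $t$. We have $\mathbf A(h,h')=x_t\theta_t(\mu)\ne0$ whenever $h,h'\in R^\circ$. The edges $(t,0)$ with $t$ odd lie in the triangles $\Delta_h$ with $h\notin R^\circ$, one in each. Hence the central coverings correspond to the perfect matchings of $R^\circ$ having $\lfloor t/2\rfloor$ pairs of type $t$ for each $t$. These matchings index the terms of $\Pf\mathbf A$ that contribute to the stated coefficient. By Lemmas \ref{lemideal} and \ref{lemcentral}, it suffices to show that these terms all have the same sign.

Let $M$ be a self-dual ideal whose largest element $h$ is positive. Then $M\setminus\{h\}$ is an ideal. So is $M'=(M\setminus\{h\})\cup\{-h\}$, because $h+2t\notin M$ implies $-h-2t\in M$. The ideal $M'$ is self-dual and has fewer positive elements than $M$. Repeating this step leads to $M(\emptyset)$, so we need only compare the terms of $M$ and $M'$.

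By Lemma \ref{lemideal}, $n\nmid h$ and $h\ne t$. The integer $h+t$ is a nonzero lift for $M$, and $h-t$ is a nonzero lift for $M'$. So Lemma \ref{lemcentral} gives $n\nmid h\pm t$. By two applications of Lemma \ref{lemflip}, $E(M')$ arises from $E(M)$ by replacing $\pm(t,h+t)$ with $\pm(t,h-t)$ for each $t$. Put
\[
(v_1,\ldots,v_6)=(h,\ -h-2a,\ h-2a-2b,\ -h,\ h-2a,\ -h-2a-2b).
\]
The pairs removed from the matching are $\{v_1,v_2\}$, $\{v_3,v_4\}$ and $\{v_5,v_6\}$. They have different types, so the $v_i$ are distinct in $R^\circ$. The pairs inserted are $\{v_1,v_6\}$, $\{v_3,v_2\}$ and $\{v_5,v_4\}$. Since $\delta_c\equiv-c\pmod{2n}$, the corresponding entries are
\begin{align*}
\mathbf A(v_1,v_2)&=x_a\theta_a(h+a),&\mathbf A(v_3,v_4)&=x_c\theta_c(h+c),&\mathbf A(v_5,v_6)&=x_b\theta_b(h+b),\\
\mathbf A(v_1,v_6)&=x_c\theta_c(h-c),&\mathbf A(v_3,v_2)&=x_b\theta_b(h-b),&\mathbf A(v_5,v_4)&=x_a\theta_a(h-a).
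\end{align*}
By Lemma \ref{lemsign}, the two rows have the same product. The words $v_1v_2v_3v_4v_5v_6$ and $v_1v_6v_3v_2v_5v_4$ differ by a $3$-cycle, which is even. Hence the two terms of the Pfaffian are equal.
\end{proof}

Theorems \ref{thdet} and \ref{thpf} together prove Theorem \ref{main3}.

\begin{example}
Let $(a,b,c)=(2,3,4)$ and $(\hat a,\hat b,\hat c)=(5,1,7)$. Then $R^\circ=\{1,3,5,7,9,13,15,17\}$. The relevant matchings are
\[
\{1,7\},\{3,5\},\{9,13\},\{15,17\}\qquad\text{and}\qquad\{1,13\},\{3,5\},\{7,15\},\{9,17\}.
\]
Each contributes $x_ax_bx_c^2$ to $\Pf\mathbf A$. They account for the two self-conjugate cores $\emptyset$ and $(1)$.
\end{example}

\subsection{On self-conjugate core partitions with arbitrary moduli}

We use the fact that counting the independent sets of a graph is \#P-complete under polynomial-time Turing reductions \cite{PB}.

\begin{proof}[Proof of Theorem \ref{main4}]
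A self-dual $S$-ideal is determined by its set $D$ of positive elements. Every integer that is at least $(\max S)^2$ is a sum of moduli, by Schur's bound for the Frobenius number. So $D\subseteq[1,(\max S)^2]$ by Lemma \ref{lemideal}. A candidate $D$ can be checked in polynomial time, and the problem lies in \#P.

Now take a simple graph on $\{1,\ldots,\nu\}$, and put $\rho_i=i+2\nu i^2$. The sum $\rho_i+\rho_j$ determines $i+j$ and $i^2+j^2$, and hence the multiset $\{i,j\}$. Let $L=\rho_\nu$ and $f=100L+1$, and define
\[
y_{ij}=80L+1+\rho_i+\rho_j,\qquad z_i=\frac{y_{ii}+f}2=90L+1+\rho_i.
\]
The $y_{ij}$ lie in $J_1=[80L+1,82L+1]$, and the $z_i$ lie in $J_2=[90L+1,91L+1]$. Set
\[
\mathcal N=\{1,\ldots,50L\}\cup\{y_{ij}\mid i=j\text{ or $ij$ is not an edge}\}\cup\{z_1,\ldots,z_\nu\}\cup\{f\},
\]
and let $S=\{1,\ldots,2f+1\}\setminus\mathcal N$ and $S'=S\cup\{f\}$. Both lists have size polynomial in $\nu$, and both have greatest common divisor $1$.

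For either list, every integer greater than $f$ is a sum of moduli, so $D\subseteq[1,f]$. Also $2t>f$ for every modulus $t$. Given any set $D$ of odd numbers in $[1,f]$, let $M=D\cup\{-h\mid h>0\text{ odd},\ h\notin D\}$. For a negative $h\in M$, the condition $h-2t\in M$ is automatic. For $h\in D$, it says that $2t-h\notin D$. So $M$ is an ideal if and only if no average $(h+h')/2$ with $h,h'\in D$ is a modulus, where $h=h'$ is allowed. Such an average equals $f$ only when $h=h'=f$. Therefore $\SC(S)-\SC(S')$ counts the sets $D$ that contain $f$ and have all their averages in $\mathcal N$.

Let $h\ne f$ belong to such a set. Then both $h$ and $(h+f)/2$ lie in $\mathcal N$. If $h\le50L$, then $50L<(h+f)/2<76L$, which is impossible. If $h\in J_2$, then $95L<(h+f)/2<f$, which is also impossible. So $h\in J_1$ and $(h+f)/2\in J_2$, which forces $h=y_{ii}$ for some $i$.

Thus $D=\{f\}\cup\{y_{ii}\mid i\in I\}$ for a set $I$ of vertices. The average of $y_{ii}$ and $f$ is $z_i\in\mathcal N$. The average of $y_{ii}$ and $y_{jj}$ is $y_{ij}$, which lies in $\mathcal N$ exactly when $ij$ is not an edge. Hence $\SC(S)-\SC(S')$ is the number of independent sets of the graph.
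\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} T. Amdeberhan and E. Leven, Multi-cores, posets, and lattice paths, {\em Adv. Appl. Math.} 71 (2015), 1--13.
\bibitem{And} J. Anderson, Partitions which are simultaneously $t_1$- and $t_2$-core, {\em Discrete Math.} 248 (2002), 237--243.
\bibitem{BNY} J. Baek, H. Nam and M. Yu, Johnson's bijections and their application to counting simultaneous core partitions, arXiv:1711.01469.
\bibitem{CH} H. Cho and J. Huh, Self-conjugate $(s,s+d,\ldots,s+pd)$-core partitions and free Motzkin paths, {\em Ramanujan J.} 57 (2022), 907--929; arXiv:2004.03208.
\bibitem{CHS1} H. Cho, J. Huh and J. Sohn, Counting self-conjugate $(s,s+1,s+2)$-core partitions, arXiv:1904.02313.
\bibitem{CHS2} H. Cho, J. Huh and J. Sohn, The $(s,s+d,\ldots,s+pd)$-core partitions and the rational Motzkin paths, arXiv:2001.06651.
\bibitem{DGMS} M. DeVos, L. Goddyn, B. Mohar and R. \v S\'amal, Cayley sum graphs and eigenvalues of $(3,6)$-fullerenes, {\em J. Combin. Theory Ser. B} 99 (2009), 358--369.
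\bibitem{FMS} B. Ford, H. Mai and L. Sze, Self-conjugate simultaneous $p$- and $q$-core partitions and blocks of $A_n$, {\em J. Number Theory} 129 (2009), 858--865.
\bibitem{JK} G. James and A. Kerber, {\em The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.
\bibitem{Kas} P. W. Kasteleyn, Dimer statistics and phase transitions, {\em J. Math. Phys.} 4 (1963), 287--293.
\bibitem{LWW} N. A. Loehr, G. S. Warrington and H. S. Wilf, The combinatorics of a three-line circulant determinant, {\em Israel J. Math.} 143 (2004), 141--156.
\bibitem{Mac} I. G. Macdonald, {\em Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{MU} J. J. Moyano-Fern\'andez and J. Uliczka, Duality and syzygies for semimodules over numerical semigroups, arXiv:1312.5627.
\bibitem{PB} J. S. Provan and M. O. Ball, The complexity of counting cuts and of computing the probability that a graph is connected, {\em SIAM J. Comput.} 12 (1983), 777--788.
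\bibitem{RGU} J. C. Rosales, P. A. Garc\'{\i}a-S\'anchez and J. M. Urbano-Blanco, The set of solutions of a proportionally modular Diophantine inequality, {\em J. Number Theory} 128 (2008), 453--467.
\bibitem{Thu} W. P. Thurston, Conway's tiling groups, {\em Amer. Math. Monthly} 97 (1990), 757--773.
\bibitem{Wang} V. Y. Wang, Simultaneous core partitions: parameterizations and sums, {\em Electron. J. Combin.} 23(1) (2016), \#P1.4.
\bibitem{YYZ} S. H. F. Yan, Y. Yu and H. Zhou, On self-conjugate $(s,s+1,\ldots,s+k)$-core partitions, arXiv:1905.00570.
\end{thebibliography}

\end{document}
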